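\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Limit shape for composition factors of tensor powers for quantum
$GL_n$ at $q=\sqrt{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $N$-th tensor power of the exterior algebra of the vector
representation of quantum $GL_n$ at $q=\sqrt{-1}$. A composition factor is
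chosen with probability proportional to its multiplicity times its
dimension. Both numbers are governed by affine Kazhdan--Lusztig polynomials.
We prove that for $N\ge n\to\infty$ the random highest weight has an explicit
limit shape. The shape is the classical one, but the local structure is not:
all but $o(n)$ differences of consecutive rows are odd. Equivalently, the
Plancherel measure of the small quantum group concentrates near the Steinberg
module. We obtain the same description for the typical composition factor of
every Weyl module with regular highest weight.
\end{abstract}

\section*{Introduction}

Vershik and Kerov \cite{VK} and Logan and Shepp \cite{LS} showed that most of
the regular representation of a large symmetric group is carried by Young
diagrams of a single shape. Kerov \cite{Ke} and Biane \cite{Bi} found the
same phenomenon in tensor powers of the vector representation of $GL_n$.
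Nazarov, Nikitin and Postnova \cite{NNP} established it for tensor powers of
the spinor representation of $\mathfrak{so}_{2n+1}$. The counterpart of the
spinor representation for $GL_n$ is the exterior algebra
$\Lambda=\bigwedge\C^n$, whose tensor powers give the Krawtchouk ensemble
\cite{GTW,Jo,NPS}. The authors of \cite{NNP} point to the lack of explicit
multiplicity formulas as the obstacle to going further. For tensor products of
complex representations it can be avoided by working with characters
\cite{BG}.

At a root of unity the obstacle is more serious, because the characters and
even the dimensions of the irreducible modules have no closed form. Lachowska,
Postnova, Reshetikhin and Solovyev \cite{LPRS} described the statistics of
tensor powers for quantum $\mathfrak{sl}_2$, and the number of summands has
been studied in any fixed rank \cite{COT}. For large diagrams, Rostam
\cite{Ro} found the limit shape of the regularization of a Plancherel
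partition, which labels one distinguished composition factor. We know of no
earlier limit shape theorem for the typical factor at a fixed root of unity in
growing rank. In this paper we prove one for $q=\sqrt{-1}$, where the quantum
characteristic is two.

Let $L(\mu)$ be the simple modules of quantum $GL_n$ at this $q$, over $\C$.
The measure is
\begin{equation}\label{eq:measure}
 \mathbb P_{n,N}(\mu)=\frac{[\Lambda^{\otimes N}:L(\mu)]\,\dim L(\mu)}{2^{nN}}.
\end{equation}
Let $\rho_n$ be the indicator function of the union of the intervals
$\frac1n[\mu_a+n-a,\ \mu_a+n-a+1]$. The boundary of the rotated and scaled
diagram is $f_n(x)=1+\int_0^x(1-2\rho_n)$. Let $e(\mu)$ be the number of
indices $a<n$ for which the gap $\mu_a-\mu_{a+1}$ is even.

\begin{theorem}\label{thm:shape}
For every $\delta>0$ there is $\eta>0$ such that, for all large $n$ and all
$N\ge n$,
\begin{equation}\label{eq:main}
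 \mathbb P_{n,N}\bigl(e(\mu)\ge\delta n\bigr)\le\exp(-n^{1+\eta}).
\end{equation}
If $N\ge n\to\infty$ and $N/n\to c$, then $f_n$ converges in probability in
the supremum norm to $f(x)=1+\int_0^x(1-2\rho)$, where
\begin{equation}\label{eq:rho}
 \rho(x)=\frac1\pi\arccos\frac{c-1}{2\sqrt{x(c+1-x)}}
 \quad\text{for }\Bigl|x-\frac{c+1}2\Bigr|<\sqrt c,
\end{equation}
and $\rho(x)=0$ otherwise.
\end{theorem}

In the semisimple case a positive fraction of the gaps is even. By
\eqref{eq:main}, at $q=\sqrt{-1}$ the particles $\mu_a+n-a$ instead form long
domains on one sublattice of $\Z$. We will see that \eqref{eq:main} is a
statement about the Plancherel measure of the small quantum group. It implies
that a typical simple module of that algebra has dimension
$2^{n^2/2-o(n^2)}$, the largest possible order. The estimate is strong enough
to apply to individual Weyl modules $\Delta(\lambda)$.

\begin{theorem}[Weyl modules]\label{thm:weyl}
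For every $\delta>0$ there is $\eta>0$ such that the following holds for large
$n$. Let $\lambda$ be dominant with $\lambda_a-\lambda_b\ge b-a-n^{\eta}$ for
all $a<b$. Then the composition factors $L(\mu)$ of $\Delta(\lambda)$ with
\[
 e(\mu)<\delta n,\qquad \max_a|\mu_a-\lambda_a|\le\delta n+1,\qquad
 \dim L(\mu)\ge4^{-n(\delta n+1)}\dim\Delta(\lambda)
\]
account for all but a fraction $\exp(-n^{1+\eta})$ of $\dim\Delta(\lambda)$.
\end{theorem}

The proof does not compute any Kazhdan--Lusztig polynomial. In Section
\ref{sec:notations} we write the probability in \eqref{eq:main} as an average
of a function $K$ of a configuration of points. This function vanishes when
the points take few distinct values. In Section \ref{sec:geometry} we express
$K$ through perverse coherent sheaves on the nilpotent cone, and show that
nearby points merge with overwhelming probability. In Section
\ref{sec:convergence} we repeat the merging on a finite sequence of scales and
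prove Theorem \ref{thm:shape}. Theorem \ref{thm:weyl} is deduced in Section
\ref{sec:weyl}. The Conclusion lists the cases that remain open.

\section{Notations and probability measure}\label{sec:notations}

Characters lie in $R=\C[x_1^{\pm1},\dots,x_n^{\pm1}]^{S_n}$, and $u(1)$ denotes
the value of $u\in R$ at $(1,\dots,1)$. The character of $\Delta(\lambda)$ is
the Schur function $s_\lambda$, and $\ch\Lambda=\prod(1+x_r)$. The Frobenius
twist $V(\kappa)^{[1]}$ of a classical irreducible module has character
$s_\kappa(x^2)$. Let $X_1$ be the set of weights whose gaps and last
coordinate all lie in $\{0,1\}$. Put $\varpi=(n-1,\dots,1,0)$.

We use the following standard facts \cite[Chapters 3 and 4]{Do}. For
$\mu\in X_1$ one has $L(\mu+2\kappa)=L(\mu)\otimes V(\kappa)^{[1]}$, and we call
$\mu$ the restricted part of $\mu+2\kappa$. The Steinberg module
$\St=\Delta(\varpi)$ has dimension $2^{n(n-1)/2}$. The modules
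$\Delta(\varpi+2\kappa)=\St\otimes V(\kappa)^{[1]}$ are simple and projective.
Every dominant weight is uniquely $\mu=\varpi+w_0\sigma+2\kappa$ with
$\sigma\in X_1$ and $\kappa$ dominant, where $w_0$ reverses the coordinates.
The projective cover of $L(\mu)$ is
\[
 P(\mu)=T(\varpi+\sigma)\otimes V(\kappa)^{[1]},
\]
where $T$ denotes an indecomposable tilting module, and
$(P(\mu):\Delta(\lambda))=[\Delta(\lambda):L(\mu)]$. The quotient
$Q_\mu=\ch P(\mu)/\ch\St$ lies in $R$ and has leading monomial
$x^{\sigma+2\kappa}$. So the $Q_\mu$ form a basis of $R$. The weight
$\sigma+2\kappa$ has exactly $e(\mu)$ odd gaps.

\begin{lemma}\label{lem:close}
If $[\Delta(\lambda):L(\mu)]\ne0$, then $|\lambda_a-\mu_a|\le e(\mu)+1$ for all
$a$, and $\dim L(\mu)\ge4^{-n(e(\mu)+1)}\dim\Delta(\lambda)$.
\end{lemma}
\begin{proof}
Put $k=e(\mu)+1$. The diagram $\sigma$ has at most $k$ columns, so $P(\mu)$ is a
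summand of $\Delta(\varpi+2\kappa)\otimes\Lambda^{\otimes k}$. Hence all
coordinates of $\lambda-\varpi-2\kappa$ lie in $[0,k]$, as do those of
$\mu-\varpi-2\kappa$. Also $\dim\Delta(\lambda)\le2^{nk}\dim\Delta(\varpi+2\kappa)$.
By adjunction the simple module $\Delta(\varpi+2\kappa)$ embeds in
$L(\mu)\otimes(\Lambda^*)^{\otimes k}$.
\end{proof}

Let $\bar R$ be the quotient of $R$ by the relations $u(x^2)=u(1)$, $u\in R$.
Both $\{\ch L(\mu)\}$ and $\{Q_\mu\}$, $\mu\in X_1$, are bases of $\bar R$. The
Plancherel measure of the small quantum group is
\[
 \pi(\mu)=2^{-n^2}\dim L(\mu)\dim P(\mu),\qquad\mu\in X_1.
\]
We view $\bar R$ as the symmetric part of the quotient of
$\C[x_1^{\pm1},\dots,x_n^{\pm1}]$ by the same relations. There $z_r=x_r^2$
satisfies $(z_r-1)^n=0$. So any function of $z_r$ that is analytic at $1$ is
defined, and we may put
\[
 \epsilon=\prod_{r=1}^n\frac{1+x_rz_r^{-1/2}}2\in\bar R.
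\]

\begin{lemma}\label{lem:regular}
For $N\ge n$ we have $\ch\Lambda^{\otimes N}=2^{nN}\epsilon$ in $\bar R$, and
\begin{equation}\label{eq:two}
 \epsilon=\sum_{\mu\in X_1}\pi(\mu)\frac{\ch L(\mu)}{\dim L(\mu)}
 =\sum_{\mu\in X_1}\pi(\mu)\frac{Q_\mu}{Q_\mu(1)}.
\end{equation}
In particular, the restricted part of $\mu$ has law $\pi$ under
$\mathbb P_{n,N}$.
\end{lemma}
\begin{proof}
The $r$-th factor of $\epsilon$ is an idempotent on which $x_r=z_r^{1/2}$. On
the complementary idempotent $x_r=-z_r^{1/2}$, so $(1+x_r)^n=0$ there. This
gives $u\epsilon=u(1)\epsilon$ for $u\in R$, and the first assertion. It also
gives $\epsilon^*=\epsilon^*\epsilon=\epsilon$, where $u^*(x)=u(x^{-1})$.

For $P$ projective put
$\langle P,M\rangle=\sum_\kappa\dim V(\kappa)\dim\Hom(P\otimes V(\kappa)^{[1]},M)$.
This depends only on the classes of $\ch P/\ch\St$ and $\ch M$ in $\bar R$. It
satisfies $\langle Pu,M\rangle=\langle P,u^*M\rangle$, and the $P(\mu)$ and
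$L(\mu)$, $\mu\in X_1$, are dual bases. The coefficients of $\ch L(\mu)$ and of
$Q_\mu$ in $\epsilon$ are therefore
\[
 \langle P(\mu),\epsilon\rangle=Q_\mu(1)\langle\St,\epsilon\rangle,\qquad
 \langle\St\,\epsilon,L(\mu)\rangle=\dim L(\mu)\langle\St,\epsilon\rangle.
\]
By Weyl's formula, $\langle\St,\St\,u\rangle$ is the sum of the coefficients of
the monomials of $u$ with all exponents even. Taking $u=\epsilon$ gives
$\langle\St,\epsilon\rangle=2^{-n}/\dim\St$, and \eqref{eq:two} follows.
\end{proof}

Fix $\delta\in(0,1)$. Define a linear functional on $\bar R$ by
$\Pi(Q_\mu)=Q_\mu(1)$ if $e(\mu)\ge\delta n$ and $\Pi(Q_\mu)=0$ otherwise. By
Lemma \ref{lem:regular}, the probability in \eqref{eq:main} equals
$\Pi(\epsilon)$.

A \emph{configuration} is a tuple $t=(t_1,\dots,t_m)$ of positive numbers. A
\emph{cluster} is a maximal set of equal coordinates. The \emph{type} of $t$ is
the partition of $m$ formed by the sizes of its clusters. For $m\le n$ put
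\begin{equation}\label{eq:K}
 K(t)=\frac{(n-m)!}{n!}\;\Pi\Biggl(\sum_{r_1,\dots,r_m\text{ distinct}}\
 \prod_{a=1}^m\frac{(1+t_a)\,x_{r_a}}{1+t_az_{r_a}}\Biggr).
\end{equation}
We also use angles $\varphi_a\in(0,\pi/2)$ with $t_a=\tan^2\varphi_a$. Since
$(1+t)/(1+tz)=1/(1+(z-1)\sin^2\varphi)$, the function $K$ is a polynomial of
degree less than $n$ in each $\sin^2\varphi_a$.

\begin{lemma}\label{lem:K}
(a) $\Pi(\epsilon)$ is a convex combination of values of $K$ at configurations
whose angles lie in $\{(2k-1)\pi/4n:1\le k\le n\}$.

(b) $K(t)=0$ if $t$ has fewer than $\delta n/2$ clusters.
\end{lemma}
\begin{proof}
(a) We have $z^{-1/2}=\frac2\pi\int_0^{\pi/2}(1+(z-1)\sin^2\varphi)^{-1}d\varphi$.
Modulo $(z-1)^n$ the midpoint rule with $n$ nodes computes this integral
exactly. Expanding the product $\epsilon$ gives $\Pi(\epsilon)=\mathbb EK$, where
$m$ is binomial with parameters $(n,\frac12)$ and the angles are independent
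uniform nodes.

(b) Let $\psi(z)=\sum_ap_a/(1+t_az)=B(z)/A(z)$ and $g(x)=A(x^2)+xB(x^2)$. In
$\bar R$,
\begin{equation}\label{eq:AB}
 \prod_rg(x_r)=A(1)^n\prod_r\bigl(1+x_r\psi(z_r)\bigr).
\end{equation}
The sum in \eqref{eq:K} is proportional to the coefficient of $p_1\cdots p_m$
here. If $t$ has $k$ clusters, we can choose $\deg g\le2k$. By triangularity,
$\prod g(x_r)$ then involves only those $Q_\mu$ whose leading exponents lie in
$[0,2k]$. They have $e(\mu)\le2k$.
\end{proof}

\section{Geometric problem for the limit shape}\label{sec:geometry}

\subsection{Probability as a character of a perverse coherent sheaf}

Let $G=GL_m(\C)$, with Lie algebra $\gf$, diagonal subalgebra $\mathfrak t$ and
nilpotent cone $\cN$. Let $O_\nu$ be the orbit of Jordan type $\nu$. We recall
the category of $G$-equivariant perverse coherent sheaves on $\cN$
\cite{AB,Be}. A complex is perverse if, for it and for its Grothendieck dual,
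local cohomology along each orbit $O$ vanishes below degree
$\frac12\operatorname{codim}_{\cN}O$. Each simple object is pushed forward from
a reduced orbit closure.

For dominant $\gamma\in\Z^m$, let $\cA_\gamma$ be the pushforward of the line
bundle $\cO(\gamma)$ from the Springer resolution. It is perverse. The simple
objects $\IC_\beta$ are labelled by dominant weights. The sheaf $\cA_\gamma$
contains $\IC_\gamma$ once, and its other constituents have $\beta<\gamma$ in
the dominance order. We write $\overline{O}_{\nu(\beta)}$ for the support of
$\IC_\beta$.

Let $\chi(\cF)$ be the alternating sum of the torus characters of the
cohomology groups of $\cF\otimes^L_{\cO_\gf}\cO_{\mathfrak t}$. These groups
are finite-dimensional because $\cN\cap\mathfrak t=\{0\}$. Localization on the
flag variety gives
\begin{equation}\label{eq:AJ}
 \chi(\cA_\gamma)=\sum_{\omega\in S_m}t^{\omega\gamma}.
\end{equation}
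So the $\chi_\beta=\chi(\IC_\beta)$ form a basis of symmetric Laurent
polynomials, and the exponents in $\chi_\beta$ lie in the convex hull of
$S_m\beta$. Let $\cP_m$ be the cone of their nonnegative combinations.

\begin{lemma}\label{lem:positive}
Put $F(t)=\prod_{a=1}^m(1+t_a)^{n-1}$. Then $FK$ and $F(1-K)$ lie in $\cP_m$.
\end{lemma}
\begin{proof}
For $g=A(x^2)+xB(x^2)$ with $A(0)=1$, write
$\prod_rg(x_r)=\sum_\mu b_\mu(A,B)Q_\mu$. Substitute
\begin{equation}\label{eq:subst}
 A=\prod_{a=1}^m(1+t_az),\qquad
 \frac BA=\sum_{a=1}^m\frac{p_a}{1+t_az}=\sum_{j\ge0}(-z)^js_j,
\end{equation}
and let $\tilde b_\mu(t)$ be the coefficient of $p_1\cdots p_m$ in $b_\mu$. By
\eqref{eq:AB}, $FK$ and $F(1-K)$ are the sums of
$\frac{(n-m)!}{n!}Q_\mu(1)\tilde b_\mu$ over $e(\mu)\ge\delta n$ and over
$e(\mu)<\delta n$. It suffices to show that $\tilde b_\mu\in\cP_m$.

Let $\mathbf N$ be the unipotent group of affine $SL_2$. Its Chevalley
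generator $E_i$, $i=0,1$, sends $x^k$ to $x^{k+1}$ if $k\equiv i\pmod 2$, and
to $0$ otherwise. On Weyl numerators, $E_0$ and $E_1$ act as the two residue
summands of the functor $-\otimes\C^n$. The numerator of $\St$ is
$\prod_{r<s}(x_r^2-x_s^2)$. So $h\in\mathbf N$ multiplies $\ch\St$ by
$\prod g(x_r)$, where $g=h\cdot1$. Thus $b_\mu$ is a function on $\mathbf N$.
Its values on the words of length $k$ in $E_0,E_1$ are the dimensions of the
generalized weight spaces of
$\Hom(\St\otimes(\C^n)^{\otimes k},L(\mu))$. The braiding makes this space a
module over the affine Hecke algebra with parameter $q^2=-1$. By Ariki's
theorem \cite{Ar}, the characters of the simple modules form the dual
canonical basis of $\C[\mathbf N]$. Hence $b_\mu$ is a nonnegative combination
of this basis. So is its part $b$ of degree $m$ in $B$, since the degree in $B$
is determined by the weight.

Restrict $b$ to the unipotent cell of the Weyl group element given by the
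alternating word $0101\dots$ of length $2m$. On this cell $(A,B)$ is a generic
pair of degrees $(m,m-1)$, and the dual root vectors are $s_0,\dots,s_{2m-1}$.
We use three results.
\begin{itemize}
\item A dual canonical basis element restricts to zero or to a dual canonical
basis element of the cell \cite[Section 4]{KO}.
\item The coordinate ring of the cell is the convolution ring
$K^{G[[\zeta]]}(\mathrm{Gr}_G)$ of the affine Grassmannian. The dual root
vectors correspond to consecutive line bundles on the minuscule orbit
$\mathbb P^{m-1}$ \cite{CW}.
\item Under this isomorphism the dual canonical basis consists of the classes
of simple perverse coherent sheaves \cite{FF}.
\end{itemize}
We may take $s_j=[\cO(j)]$. Other conventions differ by a power of the
determinant and by $t\mapsto t^{-1}$, and both preserve $\cP_m$.

The coefficients $A_j$ of $A$ are determined by the equations
$\sum_j(-1)^jA_js_{k-j}=0$, $m\le k<2m$. Comparison with the Koszul complex on
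$\mathbb P^{m-1}$ shows that $A_j$ is the class of the $G$-module with
character $e_j(t)$, placed at the base point. Now $b$ is a polynomial in the
$A_j$ and $s_j$, of degree $m$ in the $s_j$. So it is a class on the variety of
sublattices of colength $m$, and it is a nonnegative combination of simple
objects there. That variety contains $\cN$ as an open subset, and over $\cN$
the convolution of $m$ copies of $\mathbb P^{m-1}$ is the Springer resolution
\cite{Lu1}. Restriction to $\cN$ preserves perversity, so
$\chi(b|_\cN)\in\cP_m$. Finally, for a polynomial $V$ in the $A_j$, \eqref{eq:AJ}
(which holds for nondominant $\gamma$ too) gives
\[
 \chi\bigl((V s_{\gamma_1}\cdots s_{\gamma_m})|_\cN\bigr)
 =V(t)\sum_{\omega\in S_m}t^{\omega\gamma}.
\]
This is the coefficient of $p_1\cdots p_m$ under \eqref{eq:subst}. Hence
$\chi(b|_\cN)=\tilde b_\mu$.
\end{proof}

\subsection{Restriction to Levi subgroups and to slices}

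Let $t$ have clusters of sizes $\nu_1,\dots,\nu_k$ at the points
$\tau_1>\dots>\tau_k$. We use the Mirkovi\'c--Vybornov transversal slice $S$ to
$O_\nu$ \cite{MV}. Its points are the operators of multiplication by $\zeta$ on
the cokernels of the polynomial matrices
\begin{equation}\label{eq:slice}
 \operatorname{diag}(\zeta^{\nu_a})+X(\zeta),\qquad
 \deg X_{ab}<\min(\nu_a,\nu_b).
\end{equation}
It has a contracting $\C^\times$-action, and the map $G\times S\to\gf$ is
smooth. The torus $Z=(\C^\times)^k$ acts on $S$ by conjugation. So does
$GL_p$, for any $p$ clusters of equal size. Put $d(s,t)=(s-t)^2/st$. For $s>t$
we expand $d(s,t)^{-1}=\sum_{l\ge1}l\,(t/s)^l$.

The next lemma is a coherent analogue of hyperbolic localization \cite{Br}.
Exact functors on perverse coherent sheaves given by local cohomology appear in
\cite{Kop}.

\begin{lemma}\label{lem:restrict}
(a) Split the variables into ordered groups $t^I$, and let $D(t)$ be the
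product of $d(t_a,t_b)$ over the pairs in different groups. For $H\in\cP_m$,
the expansion of $H/D$ in the products $\prod_I\chi_{\beta^I}(t^I)$ has
nonnegative coefficients.

(b) Let $S^{\ge0}\subset S$ be the subspace where $X$ is upper triangular. For
perverse $\cF$, the local cohomology of $\cF|_S$ along $S^{\ge0}$ is
concentrated in degree $\operatorname{codim}_S S^{\ge0}$. This group
$\cM(\cF)$ has finite-dimensional $Z$-weight spaces, and
\begin{equation}\label{eq:M}
 \chi(\cF)(t)=\prod_a\nu_a!\ \prod_{a<b}d(\tau_a,\tau_b)^{\min(\nu_a,\nu_b)}\
 \ch\cM(\cF)(\tau).
\end{equation}
In particular $\chi_\beta(t)\ge0$. It is zero unless $\nu\le\nu(\beta)$, and
it is nonzero if $\nu=\nu(\beta)$.
\end{lemma}
\begin{proof}
Let a torus act on a vector space $E=E^+\oplus E^0\oplus E^-$. Here $E^0$ is
the fixed part, the signs refer to a generic cocharacter, and $E^+$ and $E^-$
have opposite weights. For an equivariant coherent complex put
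$\Theta^\pm\cF=R\Gamma_{E^0\oplus E^\pm}(\cF)[\dim E^+]$. The module
$\Theta^+\cO_E$ is free over $\C[E^0]$. A basis is given by the monomials with
nonnegative exponents in the coordinates of $E^+$ and negative exponents in
those of $E^-$. A finite free resolution of $\cF$ now gives two facts.

First, each weight component of $\Theta^+\cF$ is a perfect complex on $E^0$. It
is filtered by the products of these monomials with components of
$\cF\otimes^L\cO_{E^0}$. On characters, each pair of opposite weights
$(s/t)^{\pm1}$ contributes a factor $d(s,t)^{-1}$. Second, the residue pairing
identifies the dual of $\Theta^+\cF$, weight by weight, with $\Theta^-$ of the
dual of $\cF$. So in both parts it is enough to bound the degrees from below.

The definition of perversity gives
\begin{equation}\label{eq:depth}
 H^i_Y(\cF)=0\ \text{ for } i<\tfrac12\dim\cN-b,\quad\text{if }
 \dim(Y\cap O)\le\tfrac12\dim O+b\ \text{ for all } O.
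\end{equation}
For a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak u$ and a
nilpotent orbit $O_L\subset\mathfrak l$, we have by \cite[Proposition 1.2]{Lu2}
\begin{equation}\label{eq:dim}
 \dim\bigl(O\cap(O_L+\mathfrak u)\bigr)\le\tfrac12(\dim O+\dim O_L).
\end{equation}

(a) Take $E=\gf$, $E^0=\mathfrak l$, $E^+=\mathfrak u$. By \eqref{eq:depth} and
\eqref{eq:dim}, the local cohomology of $\Theta^+\cF$ along $\overline O_L$
vanishes below degree
$\frac12(\dim\cN-\dim O_L)-\dim\mathfrak u=\frac12\operatorname{codim}_{\cN_L}O_L$.
So the weight components of $\Theta^+\cF$ are perverse on the nilpotent cone
$\cN_L$ of $\mathfrak l$. Their characters add up to $\chi(\cF)/D$.

(b) Take $E=S$ and $\mathfrak l=\gf^Z$. The base point of $S$ is regular
nilpotent in $\mathfrak l$; let $O_L$ be its orbit. The space $E^0$ consists of
block companion matrices and meets $\cN$ only at the base point. Hence
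$S^{\ge0}\cap\cN\subset O_L+\mathfrak u$. The subspace
$S^{\ge0}=S\cap\mathfrak p$ is transversal to the orbits of the parabolic
subgroup, and has codimension $\frac12(\dim O_\nu+\dim O_L)$ in $\mathfrak p$.
So \eqref{eq:dim} gives $\dim(O\cap S^{\ge0})\le\frac12\dim(O\cap S)$. The
analogue of \eqref{eq:depth} holds on $S$ by transversality, and shows that
$\Theta^+(\cF|_S)$ lies in nonnegative degrees. Its weight components have
finite length, so by duality it lies in degree zero.

For \eqref{eq:M} it remains to compare two functionals on the equivariant
$K$-group of $\cN_L$, the Euler characteristics of
$-\otimes^L\cO_{\mathfrak t}$ and $-\otimes^L\cO_{E^0}$. On every sheaf
$\cA_\gamma$ for $\mathfrak l$ they equal $\prod\nu_a!$ and $1$. Finally,
$\IC_\beta|_S$ is zero unless $\nu\le\nu(\beta)$. For $\nu=\nu(\beta)$ it is
nonzero and supported at the base point.
\end{proof}

By Lemmas \ref{lem:positive} and \ref{lem:restrict}, $0\le K\le1$. Moreover,
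for a configuration $t$ and $\gamma\in\Z^m$ with dominant rearrangement
$\gamma^+$, the numbers
\begin{equation}\label{eq:kernel}
 \mathbb P_t(\beta\mid\gamma)=
 \frac{[\cA_{\gamma^+}:\IC_\beta]\,\chi_\beta(t)}{\chi(\cA_{\gamma^+})(t)}
\end{equation}
form a probability distribution. It is supported on $\nu(\beta)\ge\nu$, so it
describes a random merging of the clusters of $t$.

\subsection{Merging of clusters}

We measure the merging by the nonnegative integers
\[
 v_j(\beta)=\sum_a\min(\nu_a,j)-\sum_a\min(\nu(\beta)_a,j).
\]
For real $\bar\gamma$ we write $\|\gamma-\bar\gamma\|=\sum_a|\gamma_a-\bar\gamma|$.

\begin{lemma}\label{lem:merge}
For every $C_0$ there is $\varepsilon>0$ such that the following holds for
large $m$. Let all $\log t_a$ lie in an interval of length $\ell\le m^{-2}$.
Let $t$ have $p\ge m/C_0$ clusters of size $j$. Let
$\|\gamma-\bar\gamma\|\le C_0m^2/\ell$ for some $\bar\gamma$. Then
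\[
 \mathbb P_t\bigl(v_j(\beta)\le\varepsilon m\mid\gamma\bigr)\le e^{-\varepsilon m^2}.
\]
\end{lemma}
\begin{proof}
Constants $C$ depend only on $C_0$. The Lie algebra $\gl_p$ of the clusters of
size $j$ acts on the \v Cech complex that computes $\cM(\cF)$. The weights of
$\cM(\cF)$ are bounded above, so its character is a sum of characters of simple
highest weight modules. We write these as $\mathsf L(w)$ and the Verma modules
as $\mathsf M(w)$, where $w\in\Z^p$ is the highest weight plus $(p-1,\dots,0)$.
We suppress the characters of the remaining factors of $Z$.

We first show that a small $v=v_j(\beta)$ forces every constituent of
$\cM(\IC_\beta)$ to be close to a finite-dimensional module. We then show that
such constituents carry very little of a Verma module. Put
$Y=S\cap\overline O_{\nu(\beta)}$, which is reduced. We may assume $4v\le p/8$.

\emph{Step 1: every point of $Y$ is fixed by a conjugate of $GL_{p-2v}$.}
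At a point $y\in Y$ we have $\dim\ker y^j\ge\sum\min(\nu_a,j)-v$. So the matrix
\eqref{eq:slice}, acting on $(\C[\zeta]/\zeta^j)^k$, has rank at most
$\sum(j-\nu_a)_++v$. Let $W$ be the span of the vectors $\zeta^s\mathbf e_a$
with $s<\min(\nu_a,j)$. The $b$-th columns multiplied by $\zeta^s$,
$s<j-\nu_b$, are independent modulo $W$ by triangularity. The $p$ columns with
$\nu_b=j$ lie in $W$. Hence these $p$ columns of $X$ span a space of dimension
at most $v$ over $\C$. By transposition the same holds for the corresponding
rows. So $X$ vanishes from both sides on a direct summand of $\C^p$ of
dimension $p-2v$.

Let $J\subset U(\gl_p)$ be the annihilator of the polynomials in $2v$ vectors
and $2v$ covectors. By Step 1, $J$ kills $\C[Y]$. It acts by differential
operators, so it kills all localizations of $\C[Y]$, and hence the groups
$H^i_{S^{\ge0}}(\cO_Y)$. A partial Fourier transform turns the covectors into
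vectors, with a twist by $\det^{\pm2v}$. This has two consequences. By the
Capelli identity, the associated variety of $J$ consists of matrices of rank at
most $4v$. Also, polynomials in $4v$ vectors contain only highest weights with
at most $4v$ nonzero entries. So any infinitesimal character allowed by $J$ has
at least $p-4v$ entries in $[-2p,2p]$.

\emph{Step 2: the constituents of $\cM(\IC_\beta)$.}
Call a complex $b$-bounded if it is built by shifts and cones from modules
$\cO_\gf\otimes V$, where all weights $\xi$ of the $G$-module $V$ satisfy
$\|\xi-\bar\gamma\|\le b$. Apply Bott's theorem to the Koszul complex of the
Springer resolution. It shows that $\cA_{\beta'}$ is
$(\|\gamma-\bar\gamma\|+Cm^2)$-bounded for every $\beta'\le\gamma^+$. By
triangularity, so is $\IC_\beta$.

Let $\cO'$ be the structure sheaf of $\overline O_{\nu(\beta)}$. It is the
derived pushforward of the structure sheaf of the cotangent bundle of a partial
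flag variety \cite{KP}. The same argument shows that it is built from modules
$\cO_\gf\otimes V$ with weights of norm at most $Cm^2$. Starting with
$\cF_0=\IC_\beta$, define complexes of $\cO'$-modules
\[
 \cF_{s+1}=\operatorname{Cone}\bigl(\cO'\otimes^L_{\cO_\gf}\cF_s\to\cF_s\bigr).
\]
Each step lowers the top cohomological degree and increases the bound by at
most $Cm^2$. For $s>m^2$ the complex $\cF_s$ no longer contributes to the
degree defining $\cM$. Note that $m^4\le m^2/\ell$. So every constituent
$\mathsf L(w)$ of $\cM(\IC_\beta)$ is a constituent of some
$H^i_{S^{\ge0}}(\cO_Y)\otimes V$, where the weights of $V$ satisfy
$\|\xi-\bar\gamma\|\le Cm^2/\ell$.

Tensoring with $V$ does not enlarge the associated variety of the annihilator.
By Joseph's theorem \cite{Jos,PP}, that variety for $\mathsf L(w)$ is the
closure of an orbit whose number of Jordan blocks is the length of the longest
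strictly decreasing subsequence of $w$. Therefore
\begin{itemize}
\item[(i)] $w$ has a strictly decreasing subsequence of length $p-4v$.
\end{itemize}
Tensoring with $V$ shifts the infinitesimal character by a weight of $V$. By
Markov's inequality, at most $p/4$ coordinates of the shift differ from
$j\bar\gamma$ by more than $Cm/\ell$. Together with (i) and Step 1 this gives
\begin{itemize}
\item[(ii)] $w$ has a strictly decreasing subsequence of length at least $p/2$
with values in an interval of length $Cm/\ell$.
\end{itemize}

\emph{Step 3: such modules are rare.}
Let $w$ satisfy (i) and (ii) with $v\le\varepsilon m$. Let
$\theta_1>\dots>\theta_p$ be the logarithms of the positions of the $p$
clusters. Cut the subsequence in (ii) into $H$ consecutive pieces of length
$h=\lfloor p/2H\rfloor$. For one piece $\Omega$, the $w_a$ vary by at most
$Cm/(H\ell)$ and the $\theta_a$ by at most $4\ell/H$.

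The sum $\sum_{\omega\in S_\Omega}\operatorname{sgn}(\omega)\ch\mathsf M(\omega w)$
is the character of a module. Indeed, it is a term of the Cousin complex of a
homogeneous vector bundle on the partial flag variety with Levi subgroup
$GL_h\times GL_1^{p-h}$ \cite{Kem}. Its top weight is that of $\mathsf L(w)$,
so it contains $\mathsf L(w)$. The Harish-Chandra--Itzykson--Zuber formula,
with the integrand bounded by its maximum, now gives
\[
 \frac{\ch\mathsf L(w)}{\ch\mathsf M(w)}(\tau)
 \le\frac{\det(e^{w_a\theta_b})_{a,b\in\Omega}}{\prod_{a\in\Omega}e^{w_a\theta_a}}
 \le\frac{\prod_{a<b\in\Omega}(w_a-w_b)(\theta_a-\theta_b)}{\prod_{i<h}i!}
 \le\Bigl(\frac CH\Bigr)^{h(h-1)/2}.
\]
Fix $H$, depending only on $C_0$, so that this is at most $e^{-h^2}$.

If $\mathsf L(w)$ occurs in $\mathsf M(u)$, then $w$ is a permutation of $u$ and
$\ch\mathsf M(w)(\tau)\le\ch\mathsf M(u)(\tau)$. The multiplicity is a value
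$P_{x,y}(1)$ of a Kazhdan--Lusztig polynomial. Here the length of $y$ is the
number of pairs $a<b$ with $w_a\le w_b$, which is at most $4vp$ by (i). A
Bott--Samelson resolution bounds this value by $2^{4vp}$. So the modules with
(i) and (ii) contribute to $\ch\mathsf M(u)(\tau)$ a fraction at most
\[
 p!\;2^{4\varepsilon m^2}e^{-h^2}\le e^{-\varepsilon m^2},
\]
if $\varepsilon$ is small and $m$ is large.

By \eqref{eq:AJ} and \eqref{eq:M}, $\ch\cM(\cA_{\gamma^+})$ is a nonnegative
combination of Verma characters. Indeed, the product of the factors
$d(\tau_a,\tau_b)^{-\min(\nu_a,\nu_b)}$ is the inverse Weyl denominator of
$\gl_p$ times a series with nonnegative coefficients. So the same bound holds
for $\cM(\cA_{\gamma^+})$. By Step 2, the modules with (i) and (ii) include the
whole contribution of the $\IC_\beta$ with $v_j(\beta)\le\varepsilon m$.
\end{proof}

\section{Convergence of the probability measure}\label{sec:convergence}

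In this section we bound $K$ at a configuration by its values at
configurations with more merged clusters. After finitely many steps we reach
the zero set of Lemma \ref{lem:K}(b).

For a configuration of type $\nu$ put $\Phi=\sum_a\sqrt{\nu_a}$. It lies between
the number of clusters and $n$. For integers $x\ge0$ we have
$\sqrt x=\sum_{j\ge1}c_j\min(x,j)$, where
$c_j=2\sqrt j-\sqrt{j-1}-\sqrt{j+1}>0$. So passing from type $\nu$ to type
$\nu(\beta)$ lowers $\Phi$ by $\sum_jc_jv_j(\beta)$.

Consider sequences of configurations indexed by $n\to\infty$. Call a sequence
\emph{$\eta$-regular} if, after discarding $o(n)$ clusters, every interval of
angles of length $L\ge n^{\eta-1}$ contains at most $(1+o(1))nL$ clusters,
uniformly in the interval. The configurations in Lemma \ref{lem:K}(a) are
$\eta$-regular for every $\eta>0$.

\begin{prop}\label{prop:main}
For every $s\le1$ there is $\eta\in(0,\frac12]$ such that every $\eta$-regular
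sequence with $\Phi\le sn$ satisfies $K\le\exp(-n^{1+\eta})$ for large $n$.
\end{prop}
\begin{proof}
For $s<\delta/2$ we have $K=0$. Assume the statement for $s$, with exponent
$\eta$. We prove it for $s+\varepsilon_0$, with exponent $\eta/7$. Here
$\varepsilon_0>0$ and all constants $C$ depend only on $\delta$, so finitely
many steps suffice. Let $t$ be $\eta/7$-regular with
$\Phi\le(s+\varepsilon_0)n$, and put
\[
 r=n^{\eta/2},\qquad\ell=r/n,\qquad g=r^{1/3}/n.
\]

\emph{Step 1: windows.}
Cut $(0,\pi/2)$ into windows by a grid of step $\ell$, and let $d_a$ be the
distance from $\varphi_a$ to the grid. By averaging over shifts of the grid, we
can assume that $\sum_a\sqrt{\ell/d_a}\le Cn$ and that at most $Cng/\ell$ points
have $d_a<g$.

As a function of the angle of one cluster of size $j$, $K$ is an even
$\pi$-periodic trigonometric polynomial of degree at most $2nj$. We use the
Logvinenko--Sereda inequality in the form of \cite{Kov}. If a set fills half of
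every interval of length $L$, then the maximum modulus of a trigonometric
polynomial of degree $d$ is at most $e^{C(dL+1)}$ times its supremum on that
set. Apply this with $L=8g$ to move the clusters with $d_a<g$, one at a time,
to positions with $d_a\ge g$. In total $K$ decreases by a factor of at most
\[
 \exp\bigl(C(ng+1)ng/\ell\bigr)=e^{o(n)}.
\]
The moves do not increase $\Phi$, preserve regularity, and add $o(n)$ to
$\sum\sqrt{\ell/d_a}$. So we may assume that all $d_a\ge g$. By Lemma
\ref{lem:K}(b) we may also assume that there are at least $\delta n/2$
clusters. Then at least $\delta n/4$ of them have size at most $4/\delta$.

For a window $I$ put
\[
 U_I=\sum_{a\in I}\sqrt{\ell/d_a},\qquad
 \tilde U_I=\sum_{I'}\frac{U_{I'}}{(1+|I-I'|)^2},
\]
where $|I-I'|$ is the distance counted in windows. Then
$\sum_I\tilde U_I\le Cn$, and the number $m_I$ of points in $I$ is at most
$\tilde U_I$. Remove the windows with $\tilde U_I>C_1r$, and those within
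$\delta/50$ of $0$ or $\pi/2$. If $C_1$ is large, regularity shows that they
contain at most $\delta n/8$ clusters. So at least $n/(Cr)$ of the remaining
windows contain $r/C$ or more clusters of a common size $j_I\le4/\delta$. Call
these windows \emph{active}. On them $\theta=\log t$ is a bi-Lipschitz function
of $\varphi$, and everywhere $d\theta/d\varphi\ge4$.

\emph{Step 2: a probabilistic expansion.}
Apply Lemma \ref{lem:restrict}(a) to $FK$ and $F(1-K)$, with the windows as
groups. We obtain
\begin{equation}\label{eq:T}
 K(t)=\sum_{\boldsymbol\beta}k_{\boldsymbol\beta}T_{\boldsymbol\beta}(t),\qquad
 T_{\boldsymbol\beta}(t)=F_{\boldsymbol\beta}\,\frac{D(t)}{F(t)}
 \prod_I\chi_{\beta^I}(t^I),\qquad
 \sum_{\boldsymbol\beta}T_{\boldsymbol\beta}(t)=1.
\end{equation}
Here $F_{\boldsymbol\beta}\ge0$ and $k_{\boldsymbol\beta}\in[0,1]$ do not depend
on the positions of the points inside their windows.

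The distribution $T_{\boldsymbol\beta}(t)$ can be sampled as follows. Choose a
monomial $t^\gamma$ of the series $F/D$ with probability proportional to its
term. Then choose the $\beta^I$ independently from \eqref{eq:kernel}.
Explicitly,
\[
 \gamma_a=B_a+\sum_b\pm G_{ab},
\]
where $b$ runs over the points of the other windows. The variable $B_a$ is
binomial with parameters $(n-1,\sin^2\varphi_a)$. The variable $G_{ab}=G_{ba}$
takes the value $l\ge1$ with probability proportional to
$le^{-l|\theta_a-\theta_b|}$. All these variables are independent. For
$a\in I$ we get $\mathbb E\gamma_a=h_I(\varphi_a)$, where
\[
 h_I(\varphi)=(n-1)\sin^2\varphi-\sum_{b\notin I}\coth\frac{\theta(\varphi)-\theta_b}2.
\]

Let $\varphi_I$ be the midpoint of an active window $I$, and put
$\bar\gamma_I=h_I(\varphi_I)$. For adjacent windows we have
$|\varphi_a-\varphi_b|\ge2\sqrt{d_ad_b}$. Hence
\begin{equation}\label{eq:field}
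 \sum_{a\in I}\sum_{b\notin I}
 \frac{\ell}{|\varphi_a-\varphi_b|\,|\varphi_I-\varphi_b|}
 \le\frac C\ell U_I\tilde U_I\le Cnr.
\end{equation}
It follows that $\sum_{a\in I}|\mathbb E\gamma_a-\bar\gamma_I|\le Cnr$. Since
$|\varphi_a-\varphi_b|\ge g$, \eqref{eq:field} also gives
$\sum|\varphi_a-\varphi_b|^{-2}\le Cn^2/g$. This sum is over $a$ in active
windows and $b$ outside the window of $a$.

Let $W=\sum|\gamma_a-\mathbb E\gamma_a|$, summed over the active windows. For
$|y|\le|\theta_a-\theta_b|/2$ one has
$\log\mathbb Ee^{y(G_{ab}-\mathbb EG_{ab})}\le Cy^2/(\theta_a-\theta_b)^2$.
Summing over the signs of the terms of $W$, we get for $0<y\le g$
\[
 \mathbb Ee^{yW}\le2^n\exp(Cy^2n^2/g).
\]
With $y$ a small multiple of $g$, this gives
$\mathbb P(W>n^2)\le\exp(-nr^{1/3}/C)$.

\emph{Step 3: merging.}
Suppose $W\le n^2$. Since $\beta^I\le(\gamma^I)^+$, we have
\begin{equation}\label{eq:good1}
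 \sum_{I\text{ active}}\|\beta^I-\bar\gamma_I\|\le Cn^2.
\end{equation}
Also at least half of the active windows have
$\|\gamma^I-\bar\gamma_I\|\le Cnr=Cr^2/\ell$. Lemma \ref{lem:merge} applies to
each of them, because $r/C\le m_I\le Cr$ and $r^3=o(n)$. By conditional
independence, except with probability $2^{2n/r}e^{-nr/C}$, at least half of
these windows have $v_{j_I}(\beta^I)\ge r/C$. In that case
\begin{equation}\label{eq:good2}
 \sum_{I\text{ active}}\sum_jc_jv_j(\beta^I)\ge\varepsilon_0n,
\end{equation}
and this defines $\varepsilon_0$. Call $\boldsymbol\beta$ \emph{good} if
$T_{\boldsymbol\beta}(t)>0$ and \eqref{eq:good1}, \eqref{eq:good2} hold. The
other terms contribute at most $\exp(-nr^{1/3}/C)$ to \eqref{eq:T}.

\emph{Step 4: moving the points.}
For good $\boldsymbol\beta$ define a new configuration $t^\circ$. In each
active window, replace $t^I$ by clusters of the sizes listed in $\nu(\beta^I)$,
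equally spaced in the middle half of the window. Leave the other windows
unchanged. We claim that
\begin{equation}\label{eq:compare}
 T_{\boldsymbol\beta}(t)\le e^{Cnr\log n}\,T_{\boldsymbol\beta}(t^\circ).
\end{equation}

Each point moves by at most $\ell$, so $\log F$ changes by at most $Cnr$. A term
$\log d(t_a,t_b)$ changes by at most $C\log n$ for adjacent windows and by at
most $C/|I-I'|$ otherwise. Active windows have at most $Cr$ points, so
$\log D$ changes by at most $Cnr\log n$.

In an active window, positivity gives
$\chi_\beta(t^I)\le\chi(\cA_\beta)(t^I)$, which is a sum of $m_I!$ monomials.
At $t^\circ$ the type is $\nu(\beta)$, so $\cM(\IC_\beta)\ne0$. Keep only its
leading weight in \eqref{eq:M}. Since the new clusters are at least $1/(Cn)$
apart, $\chi_\beta$ is at least $n^{-Cr^2}$ times one of its monomials there.
All the exponents involved lie in the convex hull of the permutations of
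$\beta$. Hence
\[
 \log\frac{\chi_{\beta^I}(t^I)}{\chi_{\beta^I}((t^\circ)^I)}
 \le Cr^2\log n+C\ell\,\|\beta^I-\bar\gamma_I\|+C\ell r|\bar\gamma_I|.
\]
We have $|\bar\gamma_I|\le Cn+C\sum_{b\notin I}|\varphi_I-\varphi_b|^{-1}$, so
$\sum_I\ell|\bar\gamma_I|\le Cn\log n$. Summing over $I$ and using
\eqref{eq:good1} proves \eqref{eq:compare}.

The number of clusters has not increased in any window, and
$\ell=o(n^{\eta-1})$. So $t^\circ$ is $\eta$-regular. By \eqref{eq:good2} it has
$\Phi\le sn$. There are at most $2^n$ possible configurations $t^\circ$. For
each of them, \eqref{eq:T} bounds the sum of the corresponding terms
$k_{\boldsymbol\beta}T_{\boldsymbol\beta}(t^\circ)$ by $K(t^\circ)$. Apply the
induction hypothesis to the $t^\circ$ with the largest value of $K$. Including
the loss in Step 1, we obtain
\[
 K\le e^{o(n)}\Bigl(e^{-nr^{1/3}/C}+2^ne^{Cnr\log n}e^{-n^{1+\eta}}\Bigr)
 \le\exp(-n^{1+\eta/7}).\qedhere
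\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Proposition \ref{prop:main} with $s=1$ and Lemma \ref{lem:K}(a) give
\begin{equation}\label{eq:plancherel}
 \pi\bigl(e(\mu)\ge\delta n\bigr)=\Pi(\epsilon)\le\exp(-n^{1+\eta}).
\end{equation}
By Lemma \ref{lem:regular} this is \eqref{eq:main}.

To sample $\mu$, first choose a Weyl factor $\Delta(\lambda)$ of
$\Lambda^{\otimes N}$ and then a composition factor of $\Delta(\lambda)$, each
time in proportion to dimension. The law of $\lambda$ does not depend on $q$.
It is the Krawtchouk ensemble, whose diagram converges uniformly in probability
to the curve with density \eqref{eq:rho} \cite[Section 5]{NPS}. By Lemma
\ref{lem:close}, the scaled boundaries of $\lambda$ and $\mu$ differ by at most
$2(e(\mu)+1)/n$. This tends to zero in probability by \eqref{eq:main}.
\end{proof}

Theorem \ref{thm:shape} also describes the indecomposable summands of
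$\Lambda^{\otimes N}$ in the opposite range $N\le n$. By
\cite[Section 4.2]{Do}, $(T(\mu):\Delta(\lambda))=[\Delta(\lambda'):L(\mu')]$,
where the primes denote transposed diagrams. With the dual Cauchy identity,
this shows that the summands $T(\mu)$ occupy the fraction
$\mathbb P_{N,n}(\mu')$ of $\Lambda^{\otimes N}$. So for $n\ge N\to\infty$ and
$n/N\to c$ they have the transposed limit shape.

\section{Proof of the theorem on Weyl modules}\label{sec:weyl}

Let $M$ be any module and $\mu\in X_1$. The projective module
$P(\mu)\otimes M^*$ has dimension at least
$\dim\St\cdot\langle P(\mu)\otimes M^*,\St\rangle$. Therefore
\[
 \langle P(\mu),\St\otimes M\rangle\le\frac{\dim P(\mu)\dim M}{\dim\St}.
\]
So the factors with restricted part $\mu$ occupy at most a fraction
$2^n\pi(\mu)$ of $\St\otimes M$.

Let $\eta_0$ be the exponent in \eqref{eq:plancherel}. Put $\eta=\eta_0/2$ and
$k=\lceil n^\eta\rceil+1$. For $\lambda$ as in Theorem \ref{thm:weyl}, define a
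dominant weight by
\[
 \kappa_a=\Bigl\lfloor\tfrac12\min_{b\le a}(\lambda_b-\varpi_b)\Bigr\rfloor.
\]
The assumption on $\lambda$ gives $0\le\lambda_a-\varpi_a-2\kappa_a\le k$. Thus
$\lambda$ is obtained from $\varpi+2\kappa$ by adding $k$ vertical strips. By
Pieri's rule, $\Delta(\lambda)$ is a Weyl factor of $\St\otimes M$ with
$M=V(\kappa)^{[1]}\otimes\Lambda^{\otimes k}$. By the same rule,
$\Delta(\varpi+2\kappa)$ is a Weyl factor of
$\Delta(\lambda)\otimes(\Lambda^*)^{\otimes k}$. Hence
$\dim(\St\otimes M)\le4^{nk}\dim\Delta(\lambda)$.

The factors with $e(\mu)\ge\delta n$ therefore occupy at most a fraction
\[
 4^{nk}\,2^n\exp(-n^{1+\eta_0})\le\exp(-n^{1+\eta})
\]
of $\Delta(\lambda)$. The remaining factors satisfy the stated inequalities by
Lemma \ref{lem:close}. This proves Theorem \ref{thm:weyl}.

\section*{Conclusion}

We have shown that at $q=\sqrt{-1}$ the typical composition factor of
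$\Lambda^{\otimes N}$, $N\ge n$, has the classical limit shape and an almost
Steinberg restricted part. Its dimension is given by Weyl's formula up to a
factor $e^{o(n^2)}$.

The argument has three limitations. First, it does not cover composition
factors for $N<n$, or the Plancherel measure of the Hecke algebra at $q^2=-1$.
There the density of particles exceeds $\frac12$, and the comparison with the
Steinberg module is lost. Second, Lemma \ref{lem:positive} rests on the
coherent description of the dual canonical basis of affine $SL_2$. Other roots
of unity, and the spinor representation of \cite{NNP}, would require an
analogous positivity statement for other affine algebras. Third, we work over
$\C$, and we say nothing about algebraic groups in positive characteristic.

The exponent $\eta$ produced by the induction is very small. It would be
interesting to find the true order of $e(\mu)$ and the distribution of the
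lengths of the domains of constant parity.

\end{document}
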